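# Rearranged Birkhoff sums in infinite ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Birkhoff's theorem, with absolute normalizing constants and for all integrable functions, can hold in infinite measure once the order of summation is changed. Every conservative, ergodic Markov shift admits such an order. One explicit permutation of $\mathbb N$ serves all those whose return sequence grows like a power, together with all ergodic probability preserving transformations. Every weakly rationally ergodic transformation satisfies the theorem along an increasing Følner sequence.

## §0 Introduction

### Pointwise ergodicity with absolute constants

Let $(X,\mathcal B,m,T)$ be a conservative, ergodic, measure preserving transformation (CEMPT) of a standard $\sigma$-finite space. For a finite set $F$ of times put $S_F(f):=\sum_{k\in F}f\circ T^k$. Call a sequence $(F_n)$ *good* for $T$ if there are constants $a_n>0$ so that

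$$\frac{S_{F_n}(f)}{a_n}\xrightarrow[n\to\infty]{}\int_X f\,dm\quad\text{a.e.}\quad\forall\ f\in L^1(m).\tag{★}$$

The intervals $[1,n]$ are good when $m(X)<\infty$. Aaronson [A1] proved that they are never good when $m(X)=\infty$. Sums over $[-n,n]$ can stay within constant factors of a deterministic sequence [MS], but Aaronson, Kosloff and Weiss [AKW] showed that these intervals are not good either. Kosloff [K] then bounded the oscillation from below. To obtain convergence, [AKW] turn to actions of $\mathbb Z^2$; see [GN] for larger groups.

We show that for the standard examples it is enough to add the same terms in another order. Call a permutation of $\mathbb N$ *good* if its initial segments are good. The main result (Theorem 4 in §4) gives one explicit permutation $(k_i)$ so that

$$\frac1{a_n}\sum_{i=1}^n f\circ T^{k_i}\xrightarrow[n\to\infty]{}\int_X f\,dm\quad\text{a.e.}\quad\forall\ f\in L^1(m)$$

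whenever $T$ is similar to a Markov shift whose return sequence is of order $n^\alpha(\log n)^\beta$, $0<\alpha\le1$. Only the constants $a_n$ depend on $T$.

Theorem 3 in §3 needs no growth condition of this kind, and its permutation depends on $T$. It applies whenever $T$ and $T^{-1}$ satisfy the second order ergodic theorem, and so covers all conservative, ergodic Markov shifts.

Theorem 5 in §5 gives a good, increasing Følner sequence for every subsequence weakly rationally ergodic transformation. In particular, the two-sided bounds studied in [AKW] can always be improved to convergence along other symmetric Følner sets. In §6 we show that some hypotheses are needed.

### Earlier positive results, and the method

The general substitutes for Birkhoff's theorem have used weights. They include the logarithmic averages of Chung and Erdős [CE], the second order theorems of [ADF] and [LS], and Aaronson's Cesàro means of normalized Birkhoff sums along subsequences [A2, §3.3]. In each case the fluctuations cancel over many time scales. We use this idea too, replacing a small weight by a small density of times.

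For one fixed function this replacement is easy. The difficulty is to treat all of $L^1$. Hopf's ratio theorem does this for monotone weights, but it does not extend to general sets of times (see [H] for the role of the Besicovitch property). We use the filling scheme of [CO] to reduce the problem to a maximal inequality over a bounded number of stages of the construction. We prove that inequality by showing that the visit times to a set of finite measure are equidistributed on a circle. The separation of stages plays the role of temperedness in [L].

## §1 Preliminaries

### Notation

Finite measures are allowed throughout. Intervals of times consist of integers, and for real $n\ge0$,
$$S_n:=S_{[1,n]},\qquad S_n^-:=S_{[-n,-1]},\qquad \Sigma_n:=S_{[-n,n]}.$$
We write $\mathbb T=\mathbb R/\mathbb Z$, $e(t)=e^{2\pi it}$, $\{t\}$ for the fractional part, and $|I|$ for the length of an arc. Constants $C$ may change from line to line.

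Factor maps may multiply the measure by a positive, finite constant. Two CEMPTs are *similar* if they are factors of one CEMPT. Goodness passes to factors, so by taking natural extensions [A2, §3.1] we may work with invertible transformations.

For invertible $T$ it suffices to prove (★) a.e. on one set $G$ of positive measure, independent of $f$. Applying that statement to the functions $f\circ T^i$ gives convergence a.e. on $\bigcup_iT^iG=X$.

### The filling scheme

**Lemma 1.** *Let $T$ be an invertible CEMPT and let $f,h\in L^1_+$ with $\int f<\int h$. Then $f=\sum_{s\ge0}f_s$, where $f_s\ge0$ and $\sum_s f_s\circ T^s\le h$. Moreover, for a.e. $x$ there is $j(x)\ge0$ so that*
$$f_s(T^kx)=0\quad\text{whenever }k\ge0\text{ and }s>k+j(x).$$

**Proof.** Put $u_0=f$, $v_0=h$ and
$$f_s=\min(u_s,v_s\circ T^{-s}),\qquad u_{s+1}=u_s-f_s,\qquad v_{s+1}=v_s-f_s\circ T^s.$$
Then $\min(u_{s+1}\circ T^s,v_{s+1})=0$ and $\int v_s\ge\int h-\int f>0$. So $Y:=[\lim_s v_s>0]$ has positive measure, and $u_{s+1}(T^sy)=0$ for $y\in Y$, $s\ge0$.

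Almost every $x$ equals $T^jy$ for some $y\in Y$ and $j\ge0$. For such $x$ we have $u_{k+j+1}(T^kx)=0$ for all $k\ge0$. This gives the last assertion, and the case $k=0$ gives $f=\sum f_s$. ∎

### From one function to all functions

Fix $p\in\mathbb N$ and positive integers $\sigma_\nu$ with $\sigma_{\nu+1}\ge2\sigma_\nu$. For large $\nu$ let $\mathcal F_\nu$ be a countable family of pairs $(F,c)$ with $F\subset[1,\sigma_{\nu+p}]$ and $c>0$. For these put
$$\overline F:=F+[-\sigma_\nu,\sigma_\nu],\qquad \underline F:=\{k:\ k+[-\sigma_\nu,\sigma_\nu]\subset F\},$$
and let $M_\nu g:=\sup_{(F,c)\in\mathcal F_\nu}S_F(g)/c$.

**Proposition 1.** *Let $T$ be an invertible CEMPT and $0<m(B)<\infty$. Suppose that there are sets $G_\nu$, with $G:=\liminf G_\nu$ of positive measure, so that:*

*(a) a.e. on $G$, both $S_{\overline F}(1_B)/c$ and $S_{\underline F}(1_B)/c$ tend to $m(B)$ as $\nu\to\infty$, uniformly over $\mathcal F_\nu$;*

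*(b) $m(G_\nu\cap[M_\nu g>1])\le C\int g$ for all large $\nu$ and all $g\in L^1_+$.*

*Then for every $f\in L^1$, a.e., $S_F(f)/c\to\int f$ uniformly over $\mathcal F_\nu$.*

**Proof.** We first show that
$$\limsup_\nu M_\nu f\le\int f\quad\text{a.e. on }G\quad\forall\ f\in L^1_+.\tag{1}$$
Take $\beta$ with $\beta m(B)>\int f$ and apply Lemma 1 with $h=\beta1_B$. Put
$$g_\nu:=\sum_{\sigma_\nu<s\le\sigma_{\nu+p+1}}f_s.$$
Then $\sum_\nu\int g_\nu\le(p+1)\int f$. By (b) applied to $g_\nu/\epsilon$ and the Borel–Cantelli lemma, $M_\nu g_\nu\to0$ a.e. on $G$.

Let $(F,c)\in\mathcal F_\nu$. The terms with $s\le\sigma_\nu$ satisfy
$$\sum_{s\le\sigma_\nu}S_F(f_s)=\sum_{s\le\sigma_\nu}S_{F-s}(f_s\circ T^s)\le\beta S_{\overline F}(1_B).$$
Once $\sigma_{\nu+p}\ge j(x)$, the terms with $s>\sigma_{\nu+p+1}$ contribute nothing to $S_F(f)(x)$. So (a) gives $\limsup M_\nu f\le\beta m(B)$ a.e. on $G$, and (1) follows.

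By (1), the functions for which the conclusion holds a.e. on $G$ form a closed subspace of $L^1$. It contains $1_B$. It also contains $u-u\circ T$ for $u=1_{B'}\circ T^i$, where $B'\subset B$ and $i\in\mathbb Z$. Indeed, for large $\nu$ both $F+i$ and $F+i+1$ lie between $\underline F$ and $\overline F$, so
$$|S_F(u-u\circ T)|\le S_{\overline F\setminus\underline F}(1_B)=o(c).$$
A bounded function annihilating these coboundaries is invariant, hence constant. If it also annihilates $1_B$, it is zero. So the subspace is $L^1$. Translation extends the convergence from $G$ to $X$. ∎

## §2 Rearranged Birkhoff sums

### The permutations

A *scheme* consists of the following data for each $\nu\ge\nu_0$:

- positive integers $n_\nu$ and $R_\nu$, with $n_{\nu+1}\ge2n_\nu$;
- a real number $q_\nu>0$;
- real numbers $N_{\nu,r}$ with $n_\nu\le N_{\nu,r}\le n_{\nu+1}$, for $1\le r\le R_\nu$.

For $0\le t\le1$ define
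$$F_\nu(t):=\bigcup_{r=1}^{R_\nu}\Big\{k\in(n_\nu,N_{\nu,r}]:\ \lfloor k/q_\nu\rfloor\equiv r \pmod{R_\nu},\ \ \{k/q_\nu\}<t\Big\}.$$
With $\theta_\nu:=1/(R_\nu q_\nu)$, the last two conditions say that $k\theta_\nu$ lies in the arc $I_r(t):=[r/R_\nu,(r+t)/R_\nu)$ of $\mathbb T$.

Split $(n_\nu,n_{\nu+1}]$ into an *early* part $E_\nu:=F_\nu(1)$ and a *late* part $L_\nu:=(n_\nu,n_{\nu+1}]\setminus E_\nu$. The *permutation of the scheme* lists $\mathbb N$ in the order
$$[1,n_{\nu_0}],\quad E_{\nu_0},\quad E_{\nu_0+1},\ L_{\nu_0},\quad E_{\nu_0+2},\ L_{\nu_0+1},\quad\dots$$
Each $E_\nu$ is listed by increasing $\{k/q_\nu\}$. Ties, and the other sets, are listed in their natural order.

The *profile* of the scheme is $\rho_\nu(u):=\frac1{R_\nu}\#\{r:N_{\nu,r}\ge u\}$. Thus
$$\frac1{R_\nu}\sum_rS_{N_{\nu,r}}(f)=\sum_{k\ge1}\rho_\nu(k)f\circ T^k.$$
For a set $B$, the *discrepancy* is
$$D_\nu(x):=\sup_{U,I}\Big|\sum_{k\in U}1_B(T^kx)\big(1_I(k\theta_\nu)-|I|\big)\Big|,$$
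where $U$ runs over the subintervals of $[-2n_{\nu+1},2n_{\nu+1}]$ and $I$ over the arcs of $\mathbb T$.

In §§2–4 we put
$$\lambda:=1.01,\qquad\sigma_\nu:=n_{\nu-250},\qquad A_\nu:=\exp(\alpha\lambda^\nu),$$
where $\alpha>0$ is a parameter. Note that $\lambda^{-250}<0.1$. We often omit the subscript $\nu$.

**Proposition 2.** *Let $T$ be an invertible CEMPT and $0<m(B)<\infty$. Suppose that $R_\nu\le A_\nu^{0.03}\le q_\nu/\sigma_\nu$ for large $\nu$. Suppose also that there are constants $c_\nu=A_\nu^{1+o(1)}$ so that a.e. on $B$, for large $\nu$:*

*(i) $A_\nu^{0.95}\le S_{n_\nu}(1_B)=o(c_\nu)$;*

*(ii) $\frac1{R_\nu}\sum_rS_{N_{\nu,r}}(1_B)\sim c_\nu m(B)$ and $\frac1{R_\nu}\sum_r\Sigma_{4N_{\nu,r}}(1_B)=O(c_\nu)$;*

*(iii) $D_\nu\le A_\nu^{0.9}$.*

*Then the permutation of the scheme is good for $T$. An initial segment ending at $k\in E_\nu$ has normalizing constant $c_{\nu-1}+\{k/q_\nu\}c_\nu$. One ending in $L_{\nu-1}$ has constant $c_\nu$.*

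**Proof.** Put $t_\nu:=A_\nu^{-0.02}$. We apply Proposition 1 with $p=251$ and
$$\mathcal F_\nu:=\{(F_\nu(t),tc_\nu):\ t\in\mathbb Q,\ t_\nu\le t\le1\}.$$
Let $G_\nu$ be the set of points of $B$ at which
$$S_{n_\nu}(1_B)\ge A^{0.95},\qquad D_\nu\le A^{0.9},\qquad\frac1R\sum_r\Sigma_{4N_r}(1_B)\le C_0c_\nu.$$
For $C_0$ large, $\liminf G_\nu$ has positive measure.

**Proof of (a).** Let $U\subset[-2n_{\nu+1},2n_{\nu+1}]$ be an interval of length at most $2\sigma$. Then $U\theta$ lies in an arc of length at most $\frac12$, so $S_U(1_B)\le2D_\nu$.

Let $F=F_\nu(t)$. Let $I_r^\pm$ be the arc with the same centre as $I_r(t)$ and length $(t\pm2\sigma/q)/R$. Then
$$\overline F\subset\bigcup_r\{k\in(n_\nu-\sigma,N_r+\sigma]:\ k\theta\in I_r^+\},$$
$$\underline F\supset\bigsqcup_r\{k\in(n_\nu+\sigma,N_r-\sigma]:\ k\theta\in I_r^-\}.$$
Hence $S_{\overline F}(1_B)$ and $S_{\underline F}(1_B)$ lie between two quantities of the form
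$$\Big(t\pm\frac{2\sigma}q\Big)\Big(\frac1R\sum_rS_{N_r}(1_B)-S_{n_\nu}(1_B)\Big)+O(RD_\nu).$$
Here $\sigma/q=o(t_\nu)$ and $RD_\nu\le A^{0.93}=o(t_\nu c_\nu)$. So (a) follows from (i) and (ii).

**Proof of (b).** We work on one orbit and transfer as in [C]. Fix $x$ and a large $\nu$, and put
$$n:=n_\nu,\qquad V:=\{v\in\mathbb Z:T^vx\in G_\nu\},\qquad b(U):=S_U(1_B)(x).$$
Let $\gamma$ be a finitely supported measure on $\mathbb Z$. Let $V'$ be the set of $v\in V$ with $\gamma(v+F_\nu(t))>tc$ for some $t_\nu\le t\le1$. We claim that
$$\#V'\le8C_0\,\gamma(\mathbb Z).\tag{2}$$

Consider a window $W=[w,w+n)$, $w\in n\mathbb Z$, containing a point $v_0\in V$. The first two conditions defining $G_\nu$, at $T^{v_0}x$, give
$$\#\{v\in W\cap V:v\theta\in I\}\le|I|\,b(W)+A^{0.9}\le2|I|\,b([w,w+2n))\tag{3}$$
for every arc with $|I|\ge A^{-0.05}$. Define a measure on $\mathbb T$ by
$$\mu_W:=\sum_r\ \sum_{y\in[w,w+2N_r]}\gamma(\{y\})\,\delta_{y\theta-r/R}.$$
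For $v\in W$ we have $\gamma(v+F_\nu(t))\le\mu_W(v\theta+[0,t/R))$. So for each $v\in W\cap V'$, the point $v\theta$ lies in an arc $I$ with
$$|I|\ge t_\nu/R\ge A^{-0.05}\quad\text{and}\quad\mu_W(I)>cR|I|.$$
A minimal subfamily of these arcs with the same union covers no point more than twice. Applying (3) to its members gives
$$\#(W\cap V')\le\frac4{cR}\,b([w,w+2n))\sum_r\gamma([w,w+2N_r]).$$

Sum this over the windows which meet $V$. The coefficient of $\gamma(\{y\})$ is
$$\frac4{cR}\sum_r\ \sum_{\substack{w\in[y-2N_r,\,y]\\ W\cap V\ne\emptyset}}b([w,w+2n)).$$
Let $v^*$ be a point of $V$ nearest to $y$. If the inner sum is not empty, then $|v^*-y|\le2N_r$, and the inner sum is at most
$$2b([y-2N_r,y+2N_r])\le2\Sigma_{4N_r}(1_B)(T^{v^*}x).$$
Since $T^{v^*}x\in G_\nu$, the coefficient is at most $8C_0$. This proves (2).

Now take $\gamma(\{y\})=g(T^yx)$ for $1\le y\le\ell+n_{\nu+1}$, and zero otherwise. Integrating (2) over $X$ gives
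$$\ell\,m(G_\nu\cap[M_\nu g>1])\le8C_0(\ell+n_{\nu+1})\int g.$$
Letting $\ell\to\infty$ proves (b).

**The initial segments.** Let $f\in L^1_+$. Since $0.98<1/\lambda$, we have $t_\nu c_\nu=o(c_{\nu-1})$. Proposition 1 and monotonicity in $t$ give, a.e. and uniformly in $0\le t\le1$,
$$S_{F_\nu(t)}(f)=tc_\nu\int f+o(c_{\nu-1}+tc_\nu).$$
By (i) and Hopf's theorem, $S_{n_\nu}(f)=o(c_\nu)$ a.e. on $B$.

A segment ending at $k\in E_\nu$ is the disjoint union of $[1,n_{\nu-1}]$, $E_{\nu-1}$ and a set $E'$. With $t=\{k/q_\nu\}$, we have $F_\nu(t)\subset E'\subset F_\nu(t')$ for all $t<t'\le1$. A segment ending in $L_{\nu-1}$ lies between $E_\nu$ and $[1,n_\nu]\cup E_\nu$. The stated limits follow a.e. on $B$, hence a.e. ∎

### Estimating the discrepancy

Let $\dots<\tau_0\le0<\tau_1<\dots$ be the times $k$ with $T^kx\in B$. In the next lemma $x$ and $(\theta_\nu)$ are defined on some probability space, and either may be deterministic.

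**Lemma 2.** *Put $K:=\lfloor A_\nu^{0.85}\rfloor$. Suppose that almost surely $\Sigma_{2n_{\nu+1}}(1_B)(x)\le A_\nu^{1.02}$ for large $\nu$. Suppose also that for large $\nu$,*
$$\mathbb E\Big|\sum_{l=i+1}^{i+K}e(h\theta_\nu\tau_l)\Big|^2\le KA_\nu^{0.4}\qquad(i\in\mathbb Z,\ 1\le h\le A_\nu^{0.13}).\tag{4}$$
*Then almost surely $D_\nu(x)\le A_\nu^{0.9}$ for large $\nu$.*

**Proof.** The Erdős–Turán inequality [KN, Ch. 2] states that for $z_1,\dots,z_K\in\mathbb T$ and $H\ge1$,
$$\sup_I\Big|\sum_l\big(1_I(z_l)-|I|\big)\Big|\le C\Big(\frac KH+\sum_{1\le h\le H}\frac1h\Big|\sum_le(hz_l)\Big|\Big).$$
Cover the indices $|l|\le A^{1.02}$ by $O(A^{0.17})$ consecutive groups of size $K$. Take $z_l=\theta\tau_l$ and $H=A^{0.13}$. For each group the left side has expectation $O(A^{0.72}+A^{0.625}\log A)$. So the sum $Z_\nu$ of these left sides has expectation $O(A^{0.89})$.

By Markov's inequality and Borel–Cantelli, $Z_\nu\le\frac12A^{0.9}$ eventually. An interval of times cuts at most two groups, so $D_\nu\le Z_\nu+2K$ eventually. ∎

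## §3 From second order to first order ergodic theorems

**Theorem 3.** *Let $T$ be an invertible CEMPT. Let $a:\mathbb N\to[1,\infty)$ be nondecreasing and unbounded, with $a(2n)\le Ca(n)$. Suppose that for both signs*
$$\frac1{\log a(n)}\sum_{k=1}^n\frac{f\circ T^{\pm k}}{a(k)}\xrightarrow[n\to\infty]{}\int f\,dm\quad\text{a.e.}\quad\forall\ f\in L^1_+.\tag{♣}$$
*Then there is a permutation of $\mathbb N$ which is good for both $T$ and $T^{-1}$, with the same normalizing constants.*

**Proof.** We first show that for $0<m(B)<\infty$, a.e.,
$$S_n(1_B)=a(n)^{1+o(1)}\quad\text{and}\quad S_n(1_B)=o(a(n)\log a(n)),\tag{5}$$
and likewise for $S_n^-$. Given $0<\epsilon<1$, let $n'$ be the largest integer with $a(n')\le a(n)^{1-\epsilon}$. By doubling, $\log a(n')\sim(1-\epsilon)\log a(n)$. So (♣) gives
$$\sum_{n'<k\le n}\frac{1_B\circ T^k}{a(k)}\sim\epsilon\,m(B)\log a(n).$$
Thus, for large $n$,
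$$a(n)^{1-\epsilon}\le S_n(1_B)-S_{n'}(1_B)\le2\epsilon\,m(B)a(n)\log a(n).$$
Also $S_{n'}(1_B)=O(a(n')\log a(n'))$ by (♣). This proves (5).

By (5), after passing to a subset we may fix $B$ with $S_n(1_B)\le Ca(n)^2$ on $B$ for all $n$. Counting from the first visit, any $n$ consecutive points of an orbit then include at most $Ca(n)^2$ points of $B$.

Take $\alpha=1$ and define
$$n_\nu:=\min\{n:a(n)\ge A_\nu\},\qquad R_\nu:=\lfloor A_\nu^{0.03}\rfloor,\qquad c_\nu:=(\lambda^{\nu+1}-\lambda^\nu)a(n_\nu),$$
$$N_{\nu,r}:=\max\{k\le n_{\nu+1}:\ r\,a(k)\le R_\nu a(n_\nu)\}.$$
By doubling, $A_\nu\le a(n_\nu)\le CA_\nu$, and $n_{\nu+1}\ge2n_\nu$ for large $\nu$. We check the conditions of Proposition 2. Condition (i) follows from (5).

**Proof of (ii).** For $k\le n_\nu$ we have $\rho_\nu(k)=1$. For $n_\nu<k\le n_{\nu+1}$ we have $Ra(n_\nu)/a(k)\ge A^{0.02}/C$, so uniformly
$$\rho_\nu(k)=\frac1R\Big\lfloor\frac{Ra(n_\nu)}{a(k)}\Big\rfloor\sim\frac{a(n_\nu)}{a(k)}.$$
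The first half of (ii) now follows from (♣) and (i). By doubling, $\rho_\nu(k/4)\le Ca(n_\nu)/a(k)$ for $k\ge1$. So
$$\frac1R\sum_r\Sigma_{4N_r}(1_B)\le1+Ca(n_\nu)\sum_{0<|k|\le4n_{\nu+1}}\frac{1_B\circ T^k}{a(|k|)}=O(c_\nu).$$

**Choice of $q_\nu$ and proof of (iii).** Put $Q:=\sigma_\nu A_\nu^{0.06}$ and choose the $\theta_\nu$ independently and uniformly in $(0,1/Q)$. Then $q_\nu:=1/(R_\nu\theta_\nu)\ge\sigma_\nu A_\nu^{0.03}$.

The density of $\theta_\nu$ is at most
$$CQ\Big(\frac{\sin(\pi Q\theta/2)}{\pi Q\theta/2}\Big)^2.$$
The Fourier transform of this majorant is bounded by an absolute constant and supported in $[-Q,Q]$. So for finite $U\subset\mathbb Z$ and $h\ge1$,
$$\mathbb E\Big|\sum_{k\in U}e(h\theta_\nu k)\Big|^2\le C\,\#\{(k,k')\in U^2:|k-k'|\le Q\}.$$
At most $CA^{0.06}a(\sigma_\nu)^2\le CA^{0.26}$ visit times to $B$ lie within distance $Q$ of a given time. This gives (4) for each fixed typical $x$. The other hypothesis of Lemma 2 follows from (5).

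By Lemma 2 and Fubini's theorem, some choice of $(\theta_\nu)$ satisfies (iii) a.e. The discrepancy is unchanged when $T$ is replaced by $T^{-1}$, and the proofs of (i) and (ii) apply to both. Proposition 2 finishes the proof. ∎

## §4 One permutation for Markov shifts of power type

### Recurrent events

A set $\Omega$ of finite, positive measure is a *recurrent event* if its successive return times are independent under the normalized measure on $\Omega$. We scale $m$ so that $m(\Omega)=1$. Write $\mathbb E$ for integration over $\Omega$, let $\varphi$ be the first return time, and put
$$u_k:=m(\Omega\cap T^{-k}\Omega),\qquad a(n):=\sum_{0\le k\le n}u_k\quad(n\ge0\text{ real}).$$
We call $a$ the *return sequence* of $\Omega$. The renewal property gives
$$m(\Omega\cap T^{-k}\Omega\cap T^{-k-j}\Omega)=u_ku_j\quad(j,k\ge0)\qquad\text{and}\qquad a(2n)\le2a(n).$$

Any state of a conservative, ergodic Markov shift is a recurrent event. A recurrent event lifts to every extension. If $T$ is invertible, it is also a recurrent event for $T^{-1}$, with the same $u_k$.

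We recall the variance estimate behind the theorem of Chung and Erdős [CE]. Let $\rho\ge0$ be nonincreasing and finitely supported on $\mathbb N$, and let $Z:=\sum_{k\ge1}\rho(k)1_\Omega\circ T^k$. Then
$$\mathbb EZ^2\le2\sum_{k\ge1}u_k\rho(k)\sum_{j\ge0}u_j\rho(k+j)\le2\sum_{k\ge1}u_k\rho(k)\Big(a(k)\rho(k)+\sum_{j>k}u_j\rho(j)\Big),$$
whence
$$\operatorname{Var}Z\le2\max_k\big(a(k)\rho(k)\big)\,\mathbb EZ.\tag{6}$$

For $\rho=1_{[1,n]}/a$ we have $\mathbb EZ\sim\log a(n)$ and $\operatorname{Var}Z\le2\mathbb EZ$. Chebyshev's inequality along a sequence with $\log a(n_i)\sim i^2$, and monotonicity, give (♣) for $f=1_\Omega$ on $\Omega$. Hopf's theorem, summation by parts and translation give (♣) in full. So (5) holds, and Theorem 3 yields the following.

**Corollary.** *Every CEMPT similar to a Markov shift has a good permutation.*

### The explicit scheme

For $\nu\ge3000$ put
$$n_\nu:=\lfloor e^{\lambda^\nu}\rfloor,\quad q_\nu:=\lfloor n_\nu^{0.15}\rfloor,\quad R_\nu:=\lfloor e^{\nu^3}\rfloor,\quad N_{\nu,r}:=n_\nu\exp\sqrt{\nu^3\log(R_\nu/r)}.\tag{7}$$
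This is a scheme, since $N_{\nu,r}\le n_\nu e^{\nu^3}\le n_{\nu+1}$.

Say that $a$ is *of power type* if there are $0<\alpha\le1$ and $C$ so that for large $n$,
$$C^{-1}e^{\alpha s}\le\frac{a(e^sn)}{a(n)}\le Ce^{\alpha s}\qquad\big(0\le s\le(\log\log n)^4\big).\tag{8}$$
This holds if $a(n)$ is within constant factors of $n^\alpha(\log n)^\beta$.

**Theorem 4.** *The permutation of the scheme (7) is good for every factor of a CEMPT having a recurrent event whose return sequence is of power type.*

*In particular, it is good for every CEMPT similar to a Markov shift with return sequence of power type, and for every ergodic probability preserving transformation.*

**Proof.** A probability preserving transformation has the recurrent event $\Omega=X$, with $\varphi\equiv1$. So it suffices to treat an invertible $T$ with a recurrent event $\Omega$ satisfying (8). We apply Proposition 2 with $B=\Omega$, with $\alpha$ as in (8), and with
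$$c_\nu:=\frac1{R_\nu}\sum_ra(N_{\nu,r}).$$

Iterating (8) with a large fixed $s$ shows that $a(n)=n^{\alpha+o(1)}$. Thus $a(n_\nu)$ and $c_\nu$ are both $A_\nu^{1+o(1)}$. Also $R_\nu=A_\nu^{o(1)}$, and $q_\nu/\sigma_\nu\ge n_\nu^{0.04}\ge A_\nu^{0.03}$ for large $\nu$.

**Proof of (i) and (ii).** For $s\ge0$,
$$\rho_\nu(n_\nu e^s)=\frac1R\big\lfloor Re^{-s^2/\nu^3}\big\rfloor.$$
This vanishes for $s>\nu^3$, so for large $\nu$ we may use (8) wherever it is nonzero. With $s_0:=\alpha\nu^3/2$,
$$\alpha s-\frac{s^2}{\nu^3}=\frac{\alpha^2\nu^3}4-\frac{(s-s_0)^2}{\nu^3}.$$
The position of this peak depends on $\alpha$, but its width is always $\nu^{3/2}$. This is why one scheme serves every $\alpha$. We obtain
$$\sup_{u>0}a(u)\rho_\nu(u)\le Ca(n_\nu)e^{\alpha^2\nu^3/4}.$$
For $s_0\le s\le s_0+\nu^{3/2}$ we have $Re^{-s^2/\nu^3}\ge1$, so $\rho_\nu(n_\nu e^s)\ge\frac12e^{-s^2/\nu^3}$. Therefore
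$$\frac{Cc_\nu}{a(n_\nu)}\ge\frac1R\sum_r\Big(\frac{N_r}{n_\nu}\Big)^\alpha\ge\alpha\int_0^\infty e^{\alpha s}\rho_\nu(n_\nu e^s)\,ds\ge\frac\alpha{2e}\nu^{3/2}e^{\alpha^2\nu^3/4}.$$
Combining these,
$$a(n_\nu)\le\sup_{u>0}a(u)\rho_\nu(u)\le C\nu^{-3/2}c_\nu.\tag{9}$$

By (9), $\sum_\nu\mathbb ES_{n_\nu}(1_\Omega)/c_\nu<\infty$. Together with (5), this gives (i).

The variable $\frac1R\sum_rS_{N_r}(1_\Omega)$ has mean $c_\nu-1$. By (6) and (9) its variance is $O(\nu^{-3/2}c_\nu^2)$. Chebyshev's inequality and Borel–Cantelli give the first half of (ii).

Since $a(4u)\le4a(u)$, the variable $\frac1R\sum_rS_{4N_r}(1_\Omega)$ has mean at most $4c_\nu$. Applying (6) to $\rho_\nu(k/4)$ shows that its variance is also $O(\nu^{-3/2}c_\nu^2)$. So it is $O(c_\nu)$ a.s. The same holds for the backward sums, which gives the second half.

**Proof of (iii).** Let $\chi(\xi):=\mathbb E\,e(\xi\varphi)$. We claim that
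$$|1-\chi(\xi)|\ge\xi^{2\alpha+o(1)}\quad\text{as }\xi\downarrow0.\tag{10}$$
By (5), $\tau_l=l^{1/\alpha+o(1)}$ a.s. Fix a small $\epsilon>0$ and put $l=\lfloor n^{\alpha(1-\epsilon)}\rfloor$. For large $n$, the event $n^{1-2\epsilon}\le\tau_l\le n$ has probability at least $\frac12$. On this event each of the first $l$ return times is at most $n$. So
$$l\,\mathbb E(\varphi1_{[\varphi\le n]})\ge\tfrac12n^{1-2\epsilon}.$$
Thus $\mathbb E(\varphi1_{[\varphi\le n]})\ge n^{1-\alpha-o(1)}$. Since $1-\cos2\pi y\ge8y^2$ for $|y|\le\frac12$,
$$|1-\chi(\xi)|\ge8\xi^2\,\mathbb E(\varphi^21_{[\varphi\le1/(2\xi)]})\ge8\xi^2\big(\mathbb E(\varphi1_{[\varphi\le1/(2\xi)]})\big)^2,$$
and (10) follows.

Let $\xi=h\theta_\nu$ with $1\le h\le A_\nu^{0.13}$. Then $n_\nu^{-0.15-o(1)}\le\xi\le n_\nu^{-0.01}$, so $|1-\chi(\xi)|\ge A_\nu^{-0.3-o(1)}$. By independence,
$$\mathbb E\Big|\sum_{l=i+1}^{i+K}e(\xi\tau_l)\Big|^2=K+2\operatorname{Re}\sum_{l=1}^K\sum_{d=1}^{K-l}\chi(\xi)^d\le K\Big(1+\frac4{|1-\chi(\xi)|}\Big).$$
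This gives (4). By (5), $\Sigma_{2n_{\nu+1}}(1_\Omega)=A_\nu^{1.01+o(1)}$ a.s. So Lemma 2 gives (iii). ∎

### Remarks

1. The permutation satisfies $i^{0.98}\le k_i\le i^{1.03}$ for large $i$, because $i$ and $k_i$ lie in a common interval $(n_{\nu-1},n_{\nu+1}]$.

2. Theorem 4 covers the irreducible, centred random walks on $\mathbb Z$ with finite variance, where $\alpha=\frac12$. The corollary covers recurrent random walks on $\mathbb Z^2$ as well. Zweimüller [Z] shows that many interval maps with indifferent fixed points are similar to Markov shifts, so the results apply to these too.

## §5 Weakly rationally ergodic transformations

For a set $B$, scaled so that $m(B)=1$, put $a(n):=\int_BS_n(1_B)\,dm$. As in [A3], a CEMPT is *subsequence weakly rationally ergodic* if for some such $B$ and some infinite $\mathfrak K\subset\mathbb N$,
$$\frac1{a(n)}\sum_{k=1}^nm(B'\cap T^{-k}B'')\xrightarrow[n\to\infty,\ n\in\mathfrak K]{}m(B')m(B'')\quad\forall\ B',B''\subset B.$$
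This class contains the pointwise dual ergodic transformations [A2, §3.7] and the rank one transformations [BSSSW]. By [AKW, Proposition 1], it also contains every transformation whose symmetric sums stay within constant factors of a deterministic sequence.

**Theorem 5.** *Every subsequence weakly rationally ergodic $T$ has a good sequence $F_1\subset F_2\subset\cdots$ with*
$$\bigcup_\nu F_\nu=\mathbb N\qquad\text{and}\qquad\frac{\#(F_\nu\triangle(F_\nu+1))}{\#F_\nu}\to0.$$
*If $T$ is invertible, the sequence can be chosen good for $T^{-1}$ with the same constants. The symmetric Følner sequence $-F_\nu\cup\{0\}\cup F_\nu$ is then good as well.*

By the Vitali–Hahn–Saks theorem, $\{S_n(1_B)/a(n):n\in\mathfrak K\}$ is uniformly integrable on $B$. We use only this property. It lifts to the natural extension, so we assume that $T$ is invertible.

The first lemma is a uniform version of the Cesàro averaging in [A2, §3.3].

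**Lemma 3.** *There are $M$ and $B_0\subset B$, $m(B_0)>0$, with the following property. For each $0<\epsilon<1$ there are $J$ and an infinite set $\mathfrak K'\subset\mathfrak K$ so that, for any $n_1<\dots<n_J$ in $\mathfrak K'$,*
$$\Big|\frac1J\sum_j\frac{S_{n_j}(1_B)}{a(n_j)}-1\Big|\le\epsilon,\qquad\Big|\frac1J\sum_j\frac{S^-_{n_j}(1_B)}{a(n_j)}-1\Big|\le\epsilon,\qquad\frac1J\sum_j\frac{\Sigma_{2n_j}(1_B)}{a(n_j)}\le M$$
*on $B_0$, outside a set of measure $\epsilon$.*

**Proof.** We claim that for $s\in\mathbb N$,
$$m(B\cap[\Sigma_{2n}(1_B)>10s])\le10\,m(B\cap[S_n(1_B)\ge s]).\tag{11}$$
Cut an orbit into blocks of length $n$, and let $b_i$ be the number of visits to $B$ in block $i$. If a visit in block $i$ has $\Sigma_{2n}(1_B)>10s$, assign it to a block $i'$ which maximizes $b_{i'}$ over $|i'-i|\le2$. Then $b_{i'}>2s$, and block $i'$ is assigned at most $5b_{i'}$ visits. At least half of its own visits have $S_n(1_B)\ge s$. Counting over a long orbit segment, integrating over $X$ and dividing by the length gives (11).

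Summing (11) over $s\ge s_0$,
$$\int_B(\Sigma_{2n}(1_B)-10s_0)_+\,dm\le100\int_B(S_n(1_B)-s_0+1)_+\,dm.$$
So $\Sigma_{2n}(1_B)/a(n)$ and $S_n^-(1_B)/a(n)$ are also uniformly integrable on $B$ along $\mathfrak K$. Pass to a subsequence along which all three sequences converge weakly in $L^1(B)$.

Composition with the induced map $T_B$ changes $S_n(1_B)$ and $S_n^-(1_B)$ by at most the first return time, and $a(n)\to\infty$. So the weak limits of their normalizations are $T_B$-invariant, hence equal to $1$. Let $h$ be the third limit, and choose $M$ so that $B_0:=B\cap[h\le M-1]$ has positive measure.

Let $Y_n$ be the vector of the three sequences minus their limits, and put $\delta=\epsilon^2/4$. Choose uniformly bounded $Y_n'$ with $\|Y_n-Y_n'\|_1\le\delta$. Along a subsequence, $Y_n'\to Y'$ weakly in $L^2$, and then $\|Y'\|_1\le\delta$. Along a further subsequence $\mathfrak K'$, the inner products of distinct $Y_n'-Y'$ are at most $\delta^2$. For large $J$ it follows that $\|\frac1J\sum_jY_{n_j}\|_1\le4\delta$ for any $J$ distinct indices in $\mathfrak K'$. Now apply Markov's inequality. ∎

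The second lemma is a quasi-independence estimate of the kind used in metric Diophantine approximation (cf. [S]). For $0\le p\le1$, let $\mathcal Q(p)\subset\mathbb T^3$ be the closed cube of volume $p$ centred at $0$. Let $\theta$ be uniform on $\mathbb T^3$.

**Lemma 4.** *Let $Z=\sum_\kappa1_{\mathcal Q(p_\kappa)}(i_\kappa\theta)$ be a finite sum, where the $i_\kappa$ are nonzero integers and each value of $|i_\kappa|$ occurs at most $L$ times. Then for $\delta>0$,*
$$\mathbb P\big(|Z-\mathbb EZ|>\delta\,\mathbb EZ+C_\delta L\big)\le\delta,$$
*where $C_\delta$ depends only on $\delta$.*

**Proof.** Suppose that $|i_{\kappa'}|\le|i_\kappa|$, and put $H=|i_\kappa|/\gcd(i_\kappa,i_{\kappa'})$. Given $i_\kappa\theta$, the point $i_{\kappa'}\theta$ is uniform on a coset of $(\frac1H\mathbb Z/\mathbb Z)^3$. So for any $\eta>0$, the probability that both terms equal $1$ is at most
$$p_\kappa\big(p_{\kappa'}^{1/3}+1/H\big)^3\le p_\kappa\big((1+\eta)p_{\kappa'}+C(\eta)H^{-3}\big).$$
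For given $\kappa$ and $H$ there are at most $HL$ such $\kappa'$. Since $\sum H^{-2}<\infty$,
$$\operatorname{Var}Z\le\eta(\mathbb EZ)^2+C'(\eta)L\,\mathbb EZ.$$
Apply Chebyshev's inequality with $\eta=\delta^3$ and $C_\delta=C'(\eta)/\delta^2$. ∎

**Proof of Theorem 5.** We construct one pair $(F,c)=(F_\nu,c_\nu)$ at each stage and apply Proposition 1 with $p=1$. Start with $\sigma_1=1$. Suppose that $\sigma=\sigma_\nu$ is given, and put $\epsilon=2^{-\nu}$. Choose, in this order:

- $J$ and $\mathfrak K'$ as in Lemma 3, and an integer $L>\sigma/\epsilon^2$;
- a number $c$, large in terms of $\sigma,\epsilon,J,L$;
- $n_1<\dots<n_J$ in $\mathfrak K'$, exceeding $n_0:=L$, with $p_j:=c/(Ja(n_j))\le\frac18$ and $n_{j-1}\le\epsilon\,a(n_j)$.

Let $\omega$ be uniform on $\{0,\dots,L-1\}$ and independent of $\theta$. Put $i(k):=\lfloor(k+\omega)/L\rfloor$ and
$$H_j:=\{k\in(n_{j-1},n_j]:\ i(k)\theta\in\mathcal Q(p_j)\},\qquad F:=[1,L]\cup\bigcup_{j=1}^JH_j.$$
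We claim that the following hold for $x\in B_0$, outside a set of triples $(x,\theta,\omega)$ of measure $O(\epsilon)$:

$$S_{\overline F}(1_B),\ S_{\underline F}(1_B)=c(1+O(\epsilon)),\quad\text{and likewise for }T^{-1};\tag{12}$$
$$S_{H_j-H_j}(1_B)\le32p_j\Sigma_{n_j}(1_B)+c/J\qquad(1\le j\le J);\tag{13}$$
$$\sum_jp_j\Sigma_{2n_j}(1_B)\le Mc.\tag{14}$$

The implied constants are absolute. Statement (14) is part of Lemma 3.

**Proof of (12).** Fix $\omega$ and a point $x$ satisfying the estimates of Lemma 3. The mean over $\theta$ of $\sum_jS_{H_j}(1_B)(x)$ is
$$\sum_jp_j\big(S_{n_j}(1_B)-S_{n_{j-1}}(1_B)\big)(x)=c(1+O(\epsilon)).$$
By Lemma 4 and the choice of $c$, we have $S_F(1_B)(x)=c(1+O(\epsilon))$ with probability at least $1-\epsilon$.

Next suppose that $[k-\sigma,k+\sigma]\subset(n_{j-1},n_j]$. Then $k\in\overline F\setminus\underline F$ only if $i(k-\sigma)\ne i(k+\sigma)$ and one of the points $i(k\pm\sigma)\theta$ lies in $\mathcal Q(p_j)$. This has probability at most $4\sigma p_j/L$. Only $O(\sigma J)$ other values of $k$ can lie in $\overline F\setminus\underline F$. Hence
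$$\mathbb E\int_BS_{\overline F\setminus\underline F}(1_B)\,dm\le4\sigma c/L+O(\sigma J)\le5\epsilon^2c.$$
Markov's inequality gives (12). The argument for $T^{-1}$ is the same.

**Proof of (13).** If $d\in H_j-H_j$, then $(\lfloor d/L\rfloor+r)\theta\in\mathcal Q(8p_j)$ for some $r\in\{0,1\}$. So $S_{H_j-H_j}(1_B)(x)\le5L+Z_j$, where
$$Z_j:=\sum_{2L<|d|\le n_j}\ \sum_{r=0,1}1_B(T^dx)\,1_{\mathcal Q(8p_j)}\big((\lfloor d/L\rfloor+r)\theta\big).$$
We have $\mathbb EZ_j\le16p_j\Sigma_{n_j}(1_B)(x)$. Lemma 4, with $4L$ in place of $L$ and $\delta=\epsilon/J$, gives (13).

**Completion of the proof.** By Fubini's theorem we can fix $(\theta,\omega)$ so that (12)–(14) hold on a set $G_\nu\subset B_0$ with $m(B_0\setminus G_\nu)=O(2^{-\nu})$. Put $\sigma_{\nu+1}:=2\max F_\nu$. Then $\liminf G_\nu=B_0$ mod $m$, and (12) gives condition (a) of Proposition 1.

For (b), fix $y\in X$. For each $j$ for which it is possible, choose $k_j\in H_j$ with $x_j:=T^{-k_j}y\in G_\nu$. Let $j_0$ be the least such $j$, if there is one. Since $|k_j-k_{j_0}|\le n_j$, (13) gives
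$$\#\{k\in H_j:T^{-k}y\in G_\nu\}\le S_{H_j-H_j}(1_B)(x_j)\le32p_j\Sigma_{2n_j}(1_B)(x_{j_0})+c/J.$$
Sum over $j$, and use (14) at $x_{j_0}$ and $L\le c$. This gives
$$\#\{k\in F:T^{-k}y\in G_\nu\}\le(32M+2)c\qquad\forall\ y\in X.$$
Hence $\int_{G_\nu}S_F(g)\,dm\le(32M+2)c\int g$ for $g\ge0$, which implies (b). The same argument applies to $T^{-1}$. By Proposition 1, $(F_\nu)$ is good for both.

Finally, $F_{\nu+1}\supset[1,\sigma_{\nu+1}]\supset F_\nu$. The set $F_\nu$ is a disjoint union of intervals, all but at most $2J$ of which have length $L$. By (12), $\#F_\nu\ge c/2$ for large $\nu$. So the Følner ratio is $O(1/L+J/c)$, which tends to $0$. ∎

## §6 Limitations

### Example 6.1

Some CEMPTs have no good sequence. Suppose that $\Phi$ commutes with $T$ and $m\circ\Phi^{-1}=\kappa m$, where $0<\kappa<\infty$ and $\kappa\ne1$, as in [HIK]. Since $S_F(f\circ\Phi)=S_F(f)\circ\Phi$, (★) would give $\kappa\int f=\int f$ for all $f$. This is the familiar obstruction to a law of large numbers [A2, Ch. 3].

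### Example 6.2

No sequence $F_n\uparrow\mathbb N$ is good for all conservative, ergodic Markov shifts. So Theorem 4 needs some condition on the return sequence.

Put $\epsilon_j=2^{-j^2}$ and $t_0=1$. Choose inductively $n_j>n_{j-1}$ with $F_{n_j}\supset[1,t_{j-1}\epsilon_j^{-2}]$, and then $t_j>\max F_{n_j}$. Consider the renewal shift whose return time equals $t_j$ with probability $\epsilon_j$ for $j\ge1$, and equals $1$ otherwise.

Let $Y_j$ be the number of returns before the first return time of size at least $t_j$. It is geometric, and $\epsilon_jY_j$ converges in law to an exponential variable. On the event $Y_j\le\epsilon_j^{-2}$ we have $S_{F_{n_j}}(1_\Omega)=Y_j$. So no normalization of these sums converges to $1$, even in measure.

### Questions

The arguments above leave two questions open. Does every weakly rationally ergodic transformation have a good permutation? For the simple random walk on $\mathbb Z$, is there an *increasing* sequence of times whose initial segments are good?
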